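\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\lm}{\operatorname{Lim}^1(X)}

\begin{document}
\title[Diagonals of normal operators and finite corners]
{Diagonals of Normal Operators\\ and finite corners of projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the vertex set of a convex polygon, and let $d$ be a
diagonal of a normal operator with spectrum $X$. Arveson proved that if
$\sum_n\dist(d_n,X)$ is finite, then the renormalized sum of $d$
vanishes in a certain quotient group of $\mathbb C$.

We give a short, self-contained proof. It consists of two inequalities,
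one for convex combinations of the vertices and one for the finite
upper left corners of a projection. No Fredholm index, operator ideal,
or theory of pairs of projections is used.
\end{abstract}
\maketitle

\section{Introduction.}\label{S:in}

The diagonal entries of a finite projection matrix add up to an
integer, namely its rank. This is the simplest of the constraints in the
Schur--Horn theorem \cite{Sch23}, \cite{Hor54}. Kadison discovered that
it survives in infinite dimensions, even when the sum diverges.

\begin{thm}[part of Theorem 15 of \cite{Kad02}]\label{inThm}
Let $(p_n)$ be the diagonal of a projection in some orthonormal basis.
If
$$
a=\sum_{p_n\leq 1/2}p_n\qquad\text{and}\qquad b=\sum_{p_n>1/2}(1-p_n)
$$
are both finite, then $a-b$ is an integer.
\end{thm}

Arveson \cite{Arv07} extended this to normal operators. For a finite set
$X\subseteq\mathbb C$, let $\mathcal N(X)$ denote the normal operators
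on a separable Hilbert space whose spectrum and essential spectrum both
equal $X$. To each sequence $d$ with $\sum_n\dist(d_n,X)<\infty$ he
attached a renormalized sum $s(d)$, lying in a quotient $\Gamma_X$ of
$\mathbb C$. His main theorem says that when $X$ is the vertex set of a
convex polygon, $s(d)$ vanishes whenever $d$ is a diagonal of an operator
in $\mathcal N(X)$. The purpose of this note is to prove that theorem
(Theorem \ref{dgThm} below) by elementary means. Neither Theorem
\ref{inThm} nor any other result of the papers cited is assumed.

Arveson's proof compares each spectral projection with a diagonal
projection, shows that their difference is Hilbert--Schmidt, and
evaluates a trace as a Fredholm index. Loreaux \cite{Lor19} gave a second
proof, which allows more general finite spectra. It rests on essential
codimension and on diagonalization by unitaries that are Hilbert--Schmidt
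perturbations of the identity. For Theorem \ref{inThm} alone there are
further proofs by Kaftal, Ng and Zhang \cite[Corollary 3.6]{KNZ09}, using
a polar decomposition and trace-class operators; by Argerami
\cite{Arg15}, using the spectral theorem for compact operators after
Effros \cite{Eff89}; and by Kaftal and Loreaux \cite{KL17}, using
the structure of a pair of projections. Here all of that is replaced by
the inequality
\begin{equation}\label{inEq}
\dist(p_1+\cdots+p_m,\mathbb Z)\leq 2\sum_{n>m}(p_n-p_n^2),
\end{equation}
which holds for the diagonal of every projection. Its proof needs only
Parseval's identity and the eigenvalues of an $m\times m$ Hermitian
matrix.

The ideas have the following sources. The passage to spectral
projections by way of a supporting line is Arveson's, and Lemma
\ref{vxLem} is a direct form of \cite[Lemma 1]{Arv07} and
\cite[Lemma 4.1]{Lor19}. The strategy of showing that $a-b$ is
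arbitrarily close to an integer is Kadison's original one. (For his
argument we rely on the accounts in \cite{KL17} and
\cite[Section 3]{LW19}; the latter describes it as rather opaque.) That
a nearly idempotent matrix has nearly integral trace is a familiar
principle, and we recall a similar truncation in Kitaev's treatment of
the flow of a unitary matrix \cite[Appendix C]{Kit06}. We claim no
priority for these ideas. The contribution is to reduce the
approximation to the single estimate (\ref{inEq}), and to deduce
Arveson's theorem from it directly.

\section{The renormalized sum.}\label{S:rs}

We begin with Arveson's definitions. Let
$X=\{\lambda_1,\dots,\lambda_N\}$ consist of $N\geq2$ distinct complex
numbers, and put
$$
K_X=\Big\{\sum_{k=1}^N\nu_k\lambda_k:\ \nu_k\in\mathbb Z,\
\sum_{k=1}^N\nu_k=0\Big\},\qquad \Gamma_X=\mathbb C/K_X.
$$
Write $\lm$ for the set of complex sequences $d$ with
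$\sum_n\dist(d_n,X)<\infty$; these are automatically bounded. Given
$d\in\lm$, pick $x_n\in X$ with $\sum_n|d_n-x_n|<\infty$. The
\emph{renormalized sum} of $d$ is
$$
s(d)=\sum_{n=1}^\infty(d_n-x_n)+K_X\in\Gamma_X.
$$
If $(y_n)$ is another choice, then $x_n-y_n\to0$, so $x_n=y_n$ for large
$n$. Thus $\sum_n(x_n-y_n)$ is a finite sum of differences of points of
$X$. It lies in $K_X$, and $s(d)$ is well defined.

\begin{lem}\label{rsLem}
Let $f(z)=\prod_{k=1}^N(z-\lambda_k)$. If $\sum_n|f(d_n)|<\infty$, then
$d\in\lm$.
\end{lem}

\begin{proof}
Let $\rho=\min_{j\neq k}|\lambda_j-\lambda_k|$. If $\lambda_k$ is a point
of $X$ nearest to $z$ and $j\neq k$, then
$\rho\leq|z-\lambda_j|+|z-\lambda_k|\leq2|z-\lambda_j|$. Hence
$|f(z)|\geq(\rho/2)^{N-1}\dist(z,X)$ for all $z\in\mathbb C$.
\end{proof}

\section{Weights at a vertex.}\label{S:vx}

From now on $X$ is the vertex set of a convex polygon, a segment being
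allowed. A convex combination that is close to a vertex must then put
nearly all of its weight there.

\begin{lem}\label{vxLem}
There is a constant $C$, depending only on $X$, such that whenever
$z=\sum_iw_i\lambda_i$ with $w_i\geq0$ and $\sum_iw_i=1$, we have
$$
|w_j-\delta_{jk}|\leq C\,|z-\lambda_k|,\qquad 1\leq j,k\leq N.
$$
\end{lem}

\begin{proof}
Some line strictly separates $\lambda_k$ from the other vertices, so
there is $c_k\in\mathbb C$ with $\re c_k(\lambda_i-\lambda_k)\geq1$ for
all $i\neq k$. Therefore
$$
|w_j-\delta_{jk}|\leq\sum_{i\neq k}w_i
\leq\sum_iw_i\re c_k(\lambda_i-\lambda_k)=\re c_k(z-\lambda_k),
$$
the first inequality being an equality when $j=k$. Take
$C=\max_k|c_k|$.
\end{proof}

\section{Corners of a projection.}\label{S:cp}

The integers come from the following form of Theorem \ref{inThm}.

\begin{prop}\label{cpProp}
Let $P$ be a projection, let $e_1,e_2,\dots$ be an orthonormal basis,
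and put $p_n=\langle Pe_n,e_n\rangle$. If $q_n\in\{0,1\}$ and
$\sum_n|p_n-q_n|<\infty$, then $\sum_n(p_n-q_n)$ is an integer.
\end{prop}

\begin{proof}
Write $p_{in}=\langle Pe_n,e_i\rangle$. Since $P=P^*=P^2$, Parseval's
identity gives
\begin{equation}\label{cpEq}
p_n=\sum_{i=1}^\infty|p_{in}|^2=\sum_{i=1}^\infty|p_{ni}|^2.
\end{equation}
The corner $T=(p_{in})_{i,n\leq m}$ satisfies $0\leq T\leq\mathbf 1$, so
its eigenvalues $t_1,\dots,t_m$ lie in $[0,1]$. Their sum is
$p_1+\cdots+p_m$, and each $t_i$ is within
$\min(t_i,1-t_i)\leq2(t_i-t_i^2)$ of an integer. Hence
\begin{align*}
\dist(p_1+\cdots+p_m,\mathbb Z)
&\leq2\tr(T-T^2)
=2\sum_{i\leq m}\Big(p_i-\sum_{n\leq m}|p_{in}|^2\Big)\\
&=2\sum_{n>m}\,\sum_{i\leq m}|p_{in}|^2
\leq2\sum_{n>m}(p_n-p_n^2).
\end{align*}
The second line uses (\ref{cpEq}), first for row $i$ and then for column
$n$. This proves (\ref{inEq}). Now the $q_n$ are integers and
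$p_n-p_n^2\leq\min(p_n,1-p_n)\leq|p_n-q_n|$, so
$$
\dist\Big(\sum_{n\leq m}(p_n-q_n),\mathbb Z\Big)
\leq2\sum_{n>m}|p_n-q_n|.
$$
Let $m\to\infty$.
\end{proof}

\section{Arveson's theorem.}\label{S:dg}

The following statement contains \cite[Theorem 4]{Arv07}, which is
Theorem 6.1 of the arXiv version. Its hypotheses that the $d_n$ lie in
the polygon and that the eigenvalues have infinite multiplicity are not
needed.

\begin{thm}\label{dgThm}
Suppose that $\lambda_1,\dots,\lambda_N$ are the vertices of a convex
polygon, $X=\{\lambda_1,\dots,\lambda_N\}$, and
$f(z)=\prod_k(z-\lambda_k)$. Every complex sequence $d$ with
$\sum_n|f(d_n)|<\infty$ belongs to $\lm$. If such a sequence is a
diagonal of a normal operator with spectrum contained in $X$, in
particular of an operator in $\mathcal N(X)$, then $s(d)=0$.
\end{thm}

\begin{proof}
The first assertion is Lemma \ref{rsLem}. For the second, let
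$d_n=\langle Ae_n,e_n\rangle$, where $(e_n)$ is an orthonormal basis and
$A=\sum_j\lambda_jP_j$ with projections $P_j$ summing to $\mathbf 1$.
Then $d_n$ is the convex combination of the $\lambda_j$ with weights
$\langle P_je_n,e_n\rangle$. Choose a vertex $\lambda_{k(n)}$ nearest to
$d_n$, and put
$$
u_j(n)=\langle P_je_n,e_n\rangle-\delta_{j,k(n)}.
$$
For every $n$ we have
\begin{equation}\label{dgEq}
\sum_{j=1}^Nu_j(n)=0,\qquad
\sum_{j=1}^N\lambda_ju_j(n)=d_n-\lambda_{k(n)}.
\end{equation}
Lemma \ref{vxLem} gives $|u_j(n)|\leq C\dist(d_n,X)$, which is summable
in $n$. By Proposition \ref{cpProp}, applied to $P_j$ with
$q_n=\delta_{j,k(n)}$, each $\nu_j=\sum_nu_j(n)$ is an integer. Summing
(\ref{dgEq}) over $n$ yields
$$
\sum_{j=1}^N\nu_j=0,\qquad
\sum_{n=1}^\infty(d_n-\lambda_{k(n)})=\sum_{j=1}^N\nu_j\lambda_j .
$$
The last sum therefore lies in $K_X$, and $s(d)=0$.
\end{proof}

\section{Remarks, and an example.}\label{S:re}

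Theorem \ref{inThm} is the case of Proposition \ref{cpProp} in which
$q_n=1$ exactly when $p_n>1/2$. The constant $2$ in (\ref{inEq}) cannot
be lowered: equality holds for $m=1$ when $P$ projects onto the span of
$e_1+e_2$.

The proof also shows what the integers $\nu_j$ count. Let $r_j(m)$ be
the number of eigenvalues exceeding $1/2$ of the $m\times m$ corner of
$P_j$. Rounding the eigenvalues as in Section \ref{S:cp} shows that
the trace of this corner is within $2\sum_{n>m}|u_j(n)|$ of $r_j(m)$.
Hence the two integers
$$
\nu_j\qquad\text{and}\qquad r_j(m)-\#\{n\leq m:k(n)=j\}
$$
differ by at most $3\sum_{n>m}|u_j(n)|$, and they are equal for all
large $m$.

Finally, an example shows where the saving occurs. Let
$\alpha_n=1/(n+1)^2$ and $\beta_n=(\alpha_n-\alpha_n^2)^{1/2}$, and
consider the projections
$$
P=\bigoplus_{n=1}^\infty
\begin{pmatrix}\alpha_n&\beta_n\\ \beta_n&1-\alpha_n\end{pmatrix},
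\qquad
Q=\bigoplus_{n=1}^\infty\begin{pmatrix}0&0\\0&1\end{pmatrix}.
$$
Their diagonals differ by an absolutely summable sequence. But $P-Q$ has
eigenvalues $\pm1/(n+1)$, so it has no trace. This is why Arveson and
Argerami had to extend the integrality of $\tr(P-Q)$ to
Hilbert--Schmidt differences. The proof of Proposition \ref{cpProp}
never forms the operator $P-Q$. It takes traces only of finite matrices,
and the entries outside a corner enter only through their squares, which
the diagonal controls by (\ref{cpEq}).

\end{document}
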